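\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Op}{\mathrm{Op}}

\title[Photo-acoustic inversion through the resonance]{Photo-acoustic inversion using plasmonic contrast agents:\\ Approximations valid through the resonance}
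\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the photo-acoustic signal of a plasmonic nano-particle of size $a$ in a heterogeneous, absorbing tissue, for the full Maxwell system. The known approximations require the distance $a^h$ to the resonance to satisfy $h<1$. We approximate the electric energy and the pressure uniformly in this distance, near an isolated resonance of any multiplicity. The particle has an arbitrary shape, and the permittivity of the tissue is Lipschitz with arbitrary contrast. We locate the resonance explicitly up to $O(a^{3-\delta})$. Our pressure formula also corrects the one of Ghandriche and Sini: the energy absorbed by the tissue around the particle cancels their leading term, of order $a^{3-2h}$, and leaves a term of order $a^{3-h}$. From the corrected formula we recover the complex permittivity at the location of the particle, using one receiver, one frequency and five passive particles.

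\bigskip

The proofs rest on an expansion of the Green operator of the tissue in weighted $L^2$ spaces, and on an exact identity for the pressure that follows from Poynting's theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction}
In photo-acoustic imaging, a tissue $\Omega$ is heated by light, and the sound produced by its expansion is recorded on $\partial\Omega$. We consider the variant in which a nano-particle $D=z+aB$, $a\ll1$, is injected as a contrast agent. We use the model of \cite{GS22}, with the acoustic constants normalized to $1$. The electric field $u$ solves
\begin{equation}\label{maxwell}
\curl\curl u-\omega^2\mu\,\varepsilon\,u=0\ \text{ in }\R^3,\qquad u-E^i\ \text{ satisfies the Silver--M\"uller condition},
\end{equation}
where $E^i$ is a plane wave of unit amplitude. The permittivity $\varepsilon$ equals $\epsilon_p$ in $D$ and $\epsilon_0(\cdot)$ elsewhere. We have $\epsilon_0=\epsilon_\infty$ outside $\Omega$, and $\mu,\epsilon_\infty$ are positive constants. The pressure solves
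\[
\partial_t^2p-\Delta p=0,\qquad p(\cdot,0)=\Im(\varepsilon)\,|u|^2,\qquad \partial_tp(\cdot,0)=0 .
\]
We write $u_1,p$ for the fields with the particle and $u_0,p_0$ for the fields without it. By Kirchhoff's formula, the average pressure at a receiver $x\in\partial\Omega$ is
\begin{equation}\label{kirchhoff}
p^\star(x,s):=\int_0^s r\int_0^r p(x,t)\,dt\,dr=\frac1{4\pi}\int_{B(x,s)}\Im(\varepsilon)\,|u_1|^2\,dy ,
\end{equation}
and likewise for $p_0^\star$. The aim is to find $\epsilon_0(z)$ from $p^\star-p_0^\star$.

The particle resonates when $f_\lambda:=\epsilon_0(z)-(\epsilon_0(z)-\epsilon_p)\lambda$ is small for an eigenvalue $\lambda$ of the Magnetization operator of $B$. It is customary to write $|f_\lambda|\sim a^h$. The earlier results fall into three groups.

\begin{itemize}
\item Homogeneous background. Expansions near the resonances, and their corrections due to the size of the particle, are given in \cite{ADM,ARYZ,AM}; see also \cite{MFZ}. Mukherjee and Sini \cite{MS} approximate $\int_D|u_1|^2$ for $h<2$.

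\item Heterogeneous background. Triki and Vauthrin \cite{TV} treat a two-dimensional model. For the Maxwell system, Ghandriche and Sini \cite[Theorem 1.1]{GS22} state approximations of $\int_D|u_1|^2$ and of $p^\star-p_0^\star$. They assume $0<h<1$, $C^2$ boundaries, and a $C^1$ permittivity with $\Re\epsilon_0>\epsilon_\infty$ and $\epsilon_0-\epsilon_\infty$ small. Variable acoustic coefficients are considered in \cite{GS23}, and far-field data for many particles in \cite{CGS}. Both works keep $h<1$ and assume that $\Im\epsilon_0$ is small.

\item Absorbing background. It is known in optics that the losses of a homogeneous host near a particle enter the energy balance, see \cite{BG,IGN}. The first-order shift of a resonance under a change of the host is also familiar there, see \cite{YGL}.
\end{itemize}

Here we remove the restriction on $h$, the smallness conditions and the regularity of the shape. We also show that the pressure formula of \cite{GS22} fails in an absorbing tissue, and we give an inversion procedure based on the correct one.

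\subsection{Statement of the results}
Let $\Omega$ be a bounded Lipschitz domain, $z\in\Omega$, and let $B$ be any non-empty bounded open set. We assume only that
\begin{equation}\label{hyp}
\epsilon_0\ \text{is Lipschitz in }\Omega,\qquad \inf_\Omega\Re\epsilon_0>0,\qquad \Im\epsilon_0\ge0 .
\end{equation}
The frequency $\omega$ varies in a compact subset of $(0,\infty)$ and, independently, $\epsilon_p$ varies in a bounded subset of $\mathbb C$. This includes the Lorentz and Drude models. Constants do not depend on $a,\omega,\epsilon_p$ or $s$. We fix any $\theta\in(0,1)$; if $\epsilon_0$ is $C^{1,1}$ near $z$, then $\theta=1$ is also allowed. The dot product is bilinear, and
\[
\kappa:=\omega^2\mu,\qquad k_\infty:=\sqrt{\kappa\epsilon_\infty},\qquad \epsilon_z:=\epsilon_0(z),\qquad \eta:=1-\epsilon_p/\epsilon_z .
\]

Let $N$ be the convolution with $1/(4\pi|y|)$. Then $\Gamma:=-\nabla\div N$ is the orthogonal projection of $L^2(\R^3)^3$ onto the gradients. The Magnetization operator $\nabla M:=\chi_B\Gamma\chi_B$ is self-adjoint on $L^2(B)^3$. Its spectrum lies in $[0,1]$ and contains $0$.

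We fix an isolated eigenvalue $\lambda\in(0,1)$ of finite multiplicity. If $\partial B$ is $C^2$, every point of the spectrum other than $0,\frac12,1$ is of this kind. Let $\cE$ be the eigenspace, $\Pi$ the orthogonal projection onto it, $(e_j)$ a real orthonormal basis of $\cE$, and $m_j:=\int_Be_j$. We also allow the choice $\cE=\{0\}$, in which no eigenvalue is singled out. We set
\[
\rho':=\big\|(I-\eta\nabla M)^{-1}|_{\cE^\perp}\big\|\ge1 .
\]
This number stays bounded as $\eta\to1/\lambda$.

Next, let $\cR f$ be the radiating solution of $\curl\curl v-\kappa\epsilon_0v=\kappa f$. Let $v_\bd$ be the solution for the point source $f=\bd\,\delta_z$, see Lemma \ref{dipole}. Far fields are normalized by $v\sim|y|^{-1}e^{ik_\infty|y|}v^\infty$. We put
\[
\psi_s:=\chi_{B(x,s)},\qquad g:=2i\,\Im(\epsilon_0)\,\overline{u_0},\qquad W_s:=\cR(\psi_sg),
\]
and define a vector $w_s$ and a Hermitian form $Q_s$, which depend on the tissue but not on the particle:
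\begin{align*}
s<|x-z|:&\quad w_s:=W_s(z), && Q_s(\bd):=\int_{B(x,s)}\Im(\epsilon_0)|v_\bd|^2,\\
s>|x-z|:&\quad w_s:=W_s(z)+\overline{u_0(z)}, && Q_s(\bd):=-\int_{\Omega\setminus B(x,s)}\Im(\epsilon_0)|v_\bd|^2-\frac{k_\infty}{\kappa}\|v_\bd^\infty\|^2_{L^2(\mathbb S^2)} .
\end{align*}

\begin{theorem}\label{main}
Assume \eqref{hyp}. There are $c_0>0$ and, for small $a$, a linear map $\Lambda_a=\lambda I+O(a)$ on $\cE$, depending on $\omega$ but not on $\epsilon_p$ or $E^i$, with the following properties. Let $a\rho'\le c_0$. Then \eqref{maxwell} is uniquely solvable if and only if $I-\eta\Lambda_a$ is invertible. In that case set
\begin{gather*}
T_a:=\Lambda_a\Pi+\nabla M(I-\Pi),\qquad \rho:=\|(I-\eta T_a)^{-1}\|,\qquad r_a:=a^\theta+a\rho',\\
U:=(I-\eta T_a)^{-1}u_0(z)\in L^2(B)^3,\qquad \bd:=a^3(\epsilon_p-\epsilon_z)\int_BU .
\end{gather*}
1) We have $\|u_1(z+a\,\cdot)-U\|_{L^2(B)}\le Cr_a\rho$, and hence
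\begin{equation}\label{energy}
\int_D|u_1|^2=a^3\|U\|^2_{L^2(B)}+O(r_a\,a^3\rho^2).
\end{equation}
2) For each fixed $\tau>0$ and all $s>0$ with $\big|s-|x-z|\big|\ge\tau$,
\begin{equation}\label{pressure}
4\pi(p^\star-p_0^\star)(x,s)=\Im(w_s\cdot\bd)+Q_s(\bd)+O\big(r_a(a^3\rho+a^6\rho^2)\big).
\end{equation}
3) Let $\varepsilon_*:=\epsilon_p$ in $B$ and $\varepsilon_*:=\epsilon_z$ outside $B$. For all $s>0$,
\begin{equation}\label{pulse}
4\pi(p^\star-p_0^\star)(x,s)=a^3|\eta|^2\int_{\{y:\,|z+ay-x|<s\}}\Im(\varepsilon_*)\,|\Gamma U|^2\,dy+O(a^3\rho+r_a\,a^3\rho^2).
\end{equation}
\end{theorem}

No upper bound on $\rho$ is assumed. Near $\eta=1/\lambda$ we have $r_a=O(a^\theta)$, however close the particle is to resonance. With $\cE=\{0\}$, the theorem covers the range $h<1$ at every point of the spectrum, including $\frac12$ and the continuous spectrum created by corners.

The next result computes $\Lambda_a$. Let $q_a(y):=\epsilon_0(z+ay)/\epsilon_z-1$ if $z+ay\in\Omega\setminus D$, and $q_a(y):=0$ otherwise. Define operators on $L^2(B)^3$ by
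\begin{gather*}
\int_B\mathcal NF\cdot F':=\int_{\R^3}\curl NF\cdot\curl NF',\qquad S:=(\nabla M-\lambda)^{-1}(I-\Pi),\\
\cD_a:=\chi_B\big(-\Gamma q_a\Gamma+\Gamma q_a\Gamma q_a\Gamma\big)\chi_B-a^2\kappa\epsilon_z\,\mathcal N .
\end{gather*}

\begin{theorem}\label{shift}
Assume \eqref{hyp}.

\noindent 1) For every $\delta>0$,
\begin{equation}\label{second}
\Lambda_a=\lambda I+\Pi\,(\cD_a-\cD_aS\cD_a)\,\Pi+O(a^{3-\delta}).
\end{equation}
2) If $\epsilon_0$ is $C^{1,1}$ near $z$, then
\begin{equation}\label{first}
\int_B(\Lambda_a-\lambda)e_i\cdot e_j=-a\,\frac{\nabla\epsilon_0(z)}{\epsilon_z}\cdot\mathbf y_{ij}+O(a^2),\qquad \mathbf y_{ij}:=\int_{\R^3\setminus B}y\,(\Gamma e_i\cdot\Gamma e_j)\,dy .
\end{equation}
3) If $\Im\epsilon_0=0$ near $z$, and $\Lambda_ae=\lambda_ae$ with $\|e\|_{L^2(B)}=1$, then
\begin{equation}\label{width}
\Im\lambda_a=-a^3\epsilon_z\,\mathcal Q\Big(\int_Be\Big)+O(a^{3+\theta}),\qquad \mathcal Q(\bd):=\int_\Omega\Im(\epsilon_0)|v_\bd|^2+\frac{k_\infty}{\kappa}\|v_\bd^\infty\|^2_{L^2(\mathbb S^2)},
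\end{equation}
and the form $\mathcal Q$ is positive definite.
\end{theorem}

By the resolvent identity, $\Lambda_a$ may be replaced in Theorem \ref{main} by the explicit matrix in \eqref{second} whenever $\rho\le a^{-h}$ with $h<3$. The only change is that $a^{3-h-\delta}$ is added to $r_a$. For the unit ball, $\lambda=\frac13$ and $\epsilon_0$ constant near $z$, \eqref{second} gives $\Lambda_a\approx(\frac13-\frac4{15}a^2\kappa\epsilon_z)I$. This is the resonance $\epsilon_p\approx-(2+\frac{12}5a^2\kappa\epsilon_z)\epsilon_z$ of Mie theory \cite{BH}.

We call $B$ \emph{centered} if all the $\mathbf y_{ij}$ vanish. The ball with $\lambda=\frac13$ is centered. If $\lambda$ is simple, any shape becomes centered after a translation, that is, by a suitable choice of the reference point $z$ of the particle.

\begin{corollary}\label{cor}
Let $\nu=2$ if $\epsilon_0$ is $C^{1,1}$ near $z$ and $B$ is centered, and let $\nu=1$ otherwise. If $|f_\lambda|\sim a^h$ with $0<h<\nu$, then
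\begin{equation}\label{cor1}
\int_D|u_1|^2=a^3\,\frac{|\epsilon_z|^2\sum_j|m_j\cdot u_0(z)|^2}{|f_\lambda|^2}+O\big(a^{\min(3,\,4-2h,\,3+\nu-3h)}\big),
\end{equation}
and, for $\big|s-|x-z|\big|\ge\tau$,
\begin{equation}\label{cor2}
(p^\star-p_0^\star)(x,s)=-\frac{a^3}{4\pi\lambda}\,\Im\frac{\epsilon_z^2\sum_j(m_j\cdot w_s)(m_j\cdot u_0(z))}{f_\lambda}+O\big(a^{\min(3,\,3+\nu-2h)}\big).
\end{equation}
\end{corollary}

\begin{remark}[Comparison with \cite{GS22}]\label{compare}
We quote the arXiv version. For $\nu=1$ and $\lambda$ simple, \eqref{cor1} is part 1) of \cite[Theorem 1.1]{GS22}, under weaker hypotheses. Part 2) of that theorem asserts that, after the arrival of the sound, $4\pi(p^\star-p_0^\star)$ equals $\Im(\epsilon_p)$ times the main term of \eqref{cor1}, up to $O(a^{\min(3-h,4-3h)})$.

Suppose that $\Im\epsilon_z>0$ and that $\Pi u_0(z)$ stays away from $0$; a ball at a point where $u_0\neq0$ is an example. Then $\Im\epsilon_p\to-\frac{1-\lambda}{\lambda}\Im\epsilon_z\ne0$, so the asserted pressure has exact order $a^{3-2h}$. By \eqref{cor2}, the pressure is $O(a^{3-h})$. Hence the assertion fails for every $h\in(0,1)$ and every fixed $s>|x-z|$.

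Formula \eqref{pulse} shows why. For $e\in\cE$ of norm one, $\int_B|\Gamma e|^2=\lambda^2$ and $\int_{\R^3\setminus B}|\Gamma e|^2=\lambda(1-\lambda)$. The tissue around the particle thus contributes at the same order as the particle, and
\[
\int_{\R^3}\Im(\varepsilon_*)|\Gamma e|^2=\lambda\,\Im f_\lambda=O(a^h).
\]
The order $a^{3-2h}$ can only appear as a pulse, while $s-|x-z|=O(a)$. The tissue term is lost in the proof of \cite[Lemma 2.3]{GS22}. There the integral of $|y-y'|^{-6}$ over $y\notin D$, for $y'\in D$, is treated as bounded, whereas it is at least of order $a^{-3}$.
\end{remark}

\begin{remark}[The thresholds $h=1,2,3$ are sharp]
Let $\lambda$ be simple, write $\Lambda_a=\lambda_a$, and let $m_1\cdot u_0(z)$ stay away from $0$. As $a\to0$ and $\eta\to1/\lambda$, at any rate, \eqref{energy} gives
\begin{equation}\label{simple}
\int_D|u_1|^2=a^3\,\frac{|m_1\cdot u_0(z)|^2}{|1-\eta\lambda_a|^2}\,(1+o(1)).
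\end{equation}
So $\lambda_a$ can be replaced by a number $\lambda'$, for all $\eta$ with $|1-\eta\lambda'|\sim a^h$, exactly when $\lambda_a-\lambda'=o(a^h)$. If $\nabla\epsilon_0(z)\cdot\mathbf y_{11}\ne0$ in \eqref{first}, then $|\lambda_a-\lambda|\sim a$. If $\epsilon_0$ is constant near $z$, then $|\lambda_a-\lambda|\sim a^2$ for every shape. Indeed $\int_B\mathcal Ne_1\cdot e_1>0$, because $\curl\curl Ne_1=(1-\lambda)e_1$ in $B$. Finally, if $\Im\epsilon_0\equiv0$, the explicit value in \eqref{second} is real, while $|\Im\lambda_a|\sim a^3$.

In this last case, a passive particle ($\Im\epsilon_p\ge0$) has $\Im(1/\eta)\ge0$, so that $\rho\le Ca^{-3}$. The choice $1/\eta=\overline{\lambda_a}$ is passive, and for fixed $s>|x-z|$ it gives, by \eqref{kirchhoff}, \eqref{width} and \eqref{simple},
\[
p^\star(x,s)=\frac{|m_1\cdot u_0(z)|^2}{16\pi\,\mathcal Q(m_1)}\,(1+o(1)).
\]
One particle then produces a signal of order one. In free space this is the classical absorption limit of a dipole \cite{Tr}.
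\end{remark}

\subsection{Inversion from one receiver and one frequency}
A passive particle satisfies $|f_\lambda|\ge(1-\lambda)\Im\epsilon_z$, so it cannot reach the resonance in an absorbing tissue. Since \eqref{pressure} is accurate away from the resonance as well, this is no obstacle.

Let $B$ be the unit ball and fix $\omega$. Take five distinct permittivities $\epsilon_1,\dots,\epsilon_5$ with positive imaginary parts. We assume that they lie on a line or a circle that does not meet the quadrant $\{\Re\zeta<0,\ \Im\zeta\le0\}$. In the passive Lorentz model
\[
\epsilon_p=\epsilon_\infty\Big(1+\frac{\omega_p^2}{\omega_0^2-\omega^2-i\gamma\omega}\Big),\qquad\gamma>0,
\]
this holds for five values of $\omega_p$ if $\omega>\omega_0$. It also holds for five values of $\gamma$ if $\omega^2\notin[\omega_0^2,\omega_0^2+\omega_p^2]$. Choose a M\"obius map $\phi$ such that $\epsilon_j=\phi(t_j)$ with $t_j\in\R$, and such that $\phi^{-1}$ sends the quadrant into the lower half-plane. We place the five particles at $z$, one at a time, and record
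\[
J_j:=a^{-3}\big[(p^\star-p_0^\star)(x,s_+)-(p^\star-p_0^\star)(x,s_-)\big],\qquad j=1,\dots,5 .
\]

\begin{theorem}\label{inversion}
Assume \eqref{hyp} and $u_0(z)\ne0$.

\noindent 1) For each particle and $s\ne|x-z|$, $a^{-3}(p^\star-p_0^\star)(x,s)$ converges as $a\to0$. The limit is continuous in $s\ne|x-z|$, and its jump at $s=|x-z|$ is
\begin{equation}\label{jump}
\Im\Big[\frac{\epsilon_j-\epsilon_z}{\epsilon_j+2\epsilon_z}\Big(\epsilon_z|u_0(z)|^2-2i\,\Im(\epsilon_z)\,|n\cdot u_0(z)|^2\Big)\Big],\qquad n:=\frac{z-x}{|z-x|}.
\end{equation}
It is non-zero for at least three of the particles. Hence the data determine $|x-z|$.

\noindent 2) Fix $s_-<|x-z|<s_+$ close enough to $|x-z|$. For small $a$, the linear system
\begin{equation}\label{system}
A_2t_j^2+A_1t_j+A_0=J_j\,(t_j^2+b_1t_j+b_0),\qquad j=1,\dots,5,
\end{equation}
has a unique solution $(A_0,A_1,A_2,b_0,b_1)$. The polynomial $t^2+b_1t+b_0$ has a root $t_a$ with $\Im t_a<0$, and
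\[
\epsilon_0(z)=-\tfrac12\,\phi(t_a)+O(a^\theta).
\]
\end{theorem}

\begin{remark}
Two questions about the forward problem remain open here. At a non-isolated point of the spectrum of $\nabla M$, Theorem \ref{main} reaches only $h<1$. Also, we do not compute the real part of the term of order $a^3$ in $\Lambda_a$, so for $h\ge3$ our formulas involve the exact matrix $\Lambda_a$.
\end{remark}

In Section \ref{sec2} we prove Theorem \ref{main}, using three properties of the Green operator that are established in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorem \ref{shift}, Corollary \ref{cor} and Theorem \ref{inversion}. Section \ref{sec5} treats the solvability of the background problem.

\section{Proof of Theorem \ref{main}}\label{sec2}

Let $\epsilon^a$ be equal to $\epsilon_z$ in $D$ and to $\epsilon_0$ elsewhere. Let $\cR^a$ be defined as $\cR$, with $\epsilon^a$ in place of $\epsilon_0$. By Section \ref{sec5}, both operators exist, are uniformly bounded on $L^2$ of any fixed ball, and are symmetric for the bilinear pairing. For $v=\cR P$, we multiply the equation by $\bar v$, integrate over a large ball and use the radiation condition. This gives Poynting's identity
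\begin{equation}\label{poynting}
\Im\int P\cdot\bar v=-\int_\Omega\Im(\epsilon_0)|v|^2-\frac{k_\infty}{\kappa}\|v^\infty\|^2_{L^2(\mathbb S^2)} .
\end{equation}

For $F\in L^2(B)^3$, let $F_a(y):=F((y-z)/a)$, extended by zero outside $D$. We write $\|F\|$ for the norm in $L^2(B)^3$, and $\tilde u(y):=u(z+ay)$. We define
\[
\cT_aF:=-\epsilon_z\,(\cR^aF_a)(z+a\,\cdot)\big|_B .
\]
This operator does not depend on $\epsilon_p$. The next three statements are proved in Section \ref{sec3}.

\begin{proposition}\label{green}
We have $\cD_a=-\chi_B\Gamma q_a\Gamma\chi_B+O(a^2)=O(a)$ and, for every $\delta>0$,
\begin{equation}\label{Texp}
\cT_a=\nabla M+\cD_a+O(a^{3-\delta})
\end{equation}
in operator norm. Moreover,
\begin{equation}\label{near}
\|\epsilon_z\cR F_a+\Gamma F_a\|_{L^2(\Omega)}\le Ca^{5/2}\|F\|,\qquad \int_\Omega|y-z|\,|\cR F_a|^2\le Ca^4\|F\|^2 .
\end{equation}
\end{proposition}

\begin{lemma}\label{reg}
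(a) Let $r$ be small and $2\le p<\infty$. Let $\curl\curl W-\kappa\epsilon_0W=\kappa f$ in $B(z,2r)$, and extend $f$ by zero outside this ball. Then
\[
\|W+\Gamma(f/\epsilon_0)\|_{W^{1,p}(B(z,r))}\le C\big(\|W\|_{L^2(B(z,2r))}+\|f\|_{L^p(B(z,2r))}\big).
\]
If $f=0$, then $\|W\|_{C^{0,\theta}(B(z,r))}\le C\|W\|_{L^2(B(z,2r))}$.

\noindent (b) We have $\|W_s\|_{L^2(D)}\le Ca^{3/2}$ for all $s>0$. The map $s\mapsto w_s$ is continuous for $s\ne|x-z|$. At $s=|x-z|$ it has one-sided limits, and its jump is $\overline{u_0(z)}-\epsilon_z^{-1}(n\cdot g(z))\,n$.
\end{lemma}

\begin{lemma}\label{dipole}
For $\bd\in\mathbb C^3$, the rule $\int v_\bd\cdot f=\bd\cdot(\cR f)(z)$, for $f\in L^2$ with compact support away from $z$, defines a radiating solution $v_\bd$ of the background equation in $\R^3\setminus\{z\}$. If $\bd\ne0$, then $v_\bd^\infty\ne0$. For every compact set $\mathcal K\not\ni z$, if $P=F_a$ and $\bd=\int P$, then
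\[
\|\cR P-v_\bd\|_{L^2(\mathcal K)}+\|(\cR P)^\infty-v_\bd^\infty\|_{L^2(\mathbb S^2)}\le Ca^{3+\theta}\|F\| .
\]
\end{lemma}

\subsection{Inversion of the Lippmann--Schwinger equation and proof of (\ref{energy})}\label{sec21}
A field $u_1$ solves \eqref{maxwell} if and only if
\[
u_1-u_0=\cR^a\big[\chi_D\big((\epsilon_p-\epsilon_z)u_1-(\epsilon_0-\epsilon_z)u_0\big)\big].
\]
The right-hand side involves $u_1$ only in $D$. After scaling, \eqref{maxwell} is therefore equivalent to the equation
\begin{equation}\label{LS}
(I-\eta\cT_a)\tilde u_1=\tilde u_0+\cT_a\big[(\tilde\epsilon_0/\epsilon_z-1)\tilde u_0\big]\qquad\text{in }L^2(B)^3 .
\end{equation}
By Lemma \ref{reg}(a), its right-hand side is $u_0(z)+O(a^\theta)$.

We separate the resonant modes by the standard method of \cite[Chapter II]{Ka}. Let $\Pi_a$ be the Riesz projection of $\cT_a$ for a small fixed circle around $\lambda$, and let $\Pi_a=0$ if $\cE=\{0\}$. Since $\cT_a=\nabla M+O(a)$, we have $\Pi_a=\Pi+O(a)$. Hence
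\[
\cX:=\Pi\,\Pi_a+(I-\Pi)(I-\Pi_a)=I+O(a),\qquad \cX\Pi_a=\Pi\cX .
\]
It follows that $\cX\cT_a\cX^{-1}$ commutes with $\Pi$ and equals $\nabla M+O(a)$. We define $\Lambda_a$ and $T'$ as its restrictions to $\cE$ and $\cE^\perp$.

If $a\rho'\le c_0$ with $c_0$ small, a Neumann series gives
\[
(I-\eta T')^{-1}=(I-\eta\nabla M)^{-1}|_{\cE^\perp}+O(a\rho'^2).
\]
So $I-\eta\cT_a$ is invertible if $I-\eta\Lambda_a$ is, and it has a kernel otherwise. In the first case, using $\cX=I+O(a)$ and $1\le\rho'\le\rho$, we get
\[
(I-\eta\cT_a)^{-1}=(I-\eta T_a)^{-1}+O(a\rho'\rho).
\]
Inserting this in \eqref{LS} gives $\|\tilde u_1-U\|\le Cr_a\rho$. Since $\|U\|\le C\rho$ and $r_a$ is bounded, \eqref{energy} follows.

\subsection{An exact identity for the pressure and proof of (\ref{pressure}) and (\ref{pulse})}
Set $P:=(\epsilon_p-\epsilon_0)\chi_Du_1$ and $v:=u_1-u_0$, so that $v=\cR P$. By part 1),
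\begin{equation}\label{P}
\tilde P=-\epsilon_z\eta\,U+O(r_a\rho),\qquad \|\tilde P\|\le C\rho,\qquad \int P=\bd+O(r_aa^3\rho).
\end{equation}
For a bounded real weight $\psi$, let
\[
J(\psi):=\int\psi\,\big(\Im(\varepsilon)|u_1|^2-\Im(\epsilon_0)|u_0|^2\big).
\]
By \eqref{kirchhoff}, $J(\psi_s)=4\pi(p^\star-p_0^\star)(x,s)$. We have $\Im(\varepsilon-\epsilon_0)|u_1|^2=\Im(P\cdot\overline{u_1})$ and $2\Im(\epsilon_0)\Re(v\cdot\overline{u_0})=\Im(v\cdot g)$. The symmetry of $\cR$ then gives
\begin{equation}\label{J}
J(\psi)=\int_D\psi\,\Im(P\cdot\overline{u_1})+\Im\int_DP\cdot\cR(\psi g)+\int_\Omega\psi\,\Im(\epsilon_0)|v|^2 .
\end{equation}

\begin{enumerate}
\item \emph{Before the arrival}, $s\le|x-z|-\tau$. The first term of \eqref{J} vanishes. The field $W_s$ solves the background equation in $B(z,\tau)$, so $W_s=w_s+O(a^\theta)$ in $D$ by Lemma \ref{reg}(a). By \eqref{P}, the second term is $\Im(w_s\cdot\bd)+O(r_aa^3\rho)$. By Lemma \ref{dipole} and \eqref{P}, the third term is $Q_s(\bd)+O(r_aa^6\rho^2)$.

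\item \emph{After the arrival}, $s\ge|x-z|+\tau$. Now $\psi_s=1$ in $D$. We write $\overline{u_1}=\overline{u_0}+\bar v$ in the first term of \eqref{J} and apply \eqref{poynting}. This gives the exact identity
\[
J(\psi_s)=\Im\int_DP\cdot(\overline{u_0}+W_s)-\int_{\Omega\setminus B(x,s)}\Im(\epsilon_0)|v|^2-\frac{k_\infty}{\kappa}\|v^\infty\|^2_{L^2(\mathbb S^2)} .
\]
The near field of the particle has dropped out. Since $(\curl\curl-\kappa\epsilon_0)\overline{u_0}=-\kappa g$, the field $\overline{u_0}+W_s$ solves the background equation in $B(z,\tau)$. We conclude as in the first case, and \eqref{pressure} is proved.

\item \emph{Arbitrary $s$.} By Lemma \ref{reg}(b), the second term of \eqref{J} is $O(a^3\rho)$. The first term is $\int_D\psi_s\Im(\epsilon_p-\epsilon_0)|v|^2+O(a^3\rho)$, because $u_0$ is bounded in $D$. Hence
\[
J(\psi_s)=\int_\Omega\psi_s\Im(\varepsilon)|v|^2+O(a^3\rho).
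\]
By \eqref{near} and \eqref{P}, $\|v-\eta\,\Gamma U_a\|_{L^2(\Omega)}\le Cr_aa^{3/2}\rho$. So we may replace $v$ by $\eta\,\Gamma U_a$, with an error $O(r_aa^3\rho^2)$, and then integrate over $\R^3$, since $\Im\varepsilon=0$ outside $\Omega$. Finally, $|\epsilon_0(y)-\epsilon_z|\le C|y-z|$ in all of $\R^3$, and $\int_{\R^3}|y-z||\Gamma U_a|^2\le Ca^4\rho^2$ because $\Gamma U$ decays like $|y|^{-3}$. We may thus replace $\epsilon_0$ by $\epsilon_z$ outside $D$. Scaling gives \eqref{pulse}. \qed
\end{enumerate}

\begin{remark}
With variable acoustic coefficients, as in \cite{GS23}, $\psi_s$ is replaced by another weight. The cancellation persists for any bounded $\psi$ that is Lipschitz near $z$. By \eqref{near}, replacing $\psi$ by $\psi(z)$ in the first and third terms of \eqref{J} costs $O(a^4\rho^2)$. By Lemma \ref{reg}(a) and Schauder's estimate for $\Gamma$, the field $\cR(\psi g)$ is $C^{0,\theta}$ near $z$ for $\theta<1$. Then \eqref{poynting} and Lemma \ref{dipole} give
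\[
J(\psi)=\Im\big[\big(\psi(z)\overline{u_0(z)}+\cR(\psi g)(z)\big)\cdot\bd\big]+O(r_aa^3\rho+a^4\rho^2).
\]
\end{remark}

\section{Singularity analysis of the Green operator}\label{sec3}

In this section we take $z=0$.

\subsection{A weighted expansion and proof of Proposition \ref{green}}
We have $|q_a(y)|\le Ca|y|$, and $\Gamma F$ decays like $|y|^{-3}$. Hence $\|q_a\Gamma F\|_{L^2(\R^3)}\le Ca\|F\|$, which proves the claims on $\cD_a$.

Choose $R$ with $\overline\Omega\subset B(0,R)$ and set $\cB:=B(0,3R)$. All operators below are restricted to $L^2(\cB)^3$. Let $\|f\|_\alpha:=\||y|^\alpha f\|_{L^2(\cB)}$. For $j\ge0$, we write $T\in\Op^j$ if, uniformly in $a$ and $\omega$,
\[
\|Tf\|_\beta\le C_{\alpha,\beta}\|f\|_\alpha\qquad\text{whenever }\alpha,\beta\in(-\tfrac32,\tfrac32)\text{ and }\beta\ge\alpha-j .
\]
The classes decrease with $j$. Also $\Op^i\Op^j\subset\Op^{i+j}$, because for $\beta\ge\alpha-i-j$ the interval $[\alpha-j,\beta+i]$ meets $(-\frac32,\frac32)$. We use the following members of these classes.
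\begin{itemize}
\item $\Gamma\in\Op^0$. By Stein's theorem \cite{St}, a Calder\'on--Zygmund operator is bounded on $L^2(\R^3,|y|^{2\alpha}dy)$ for $|\alpha|<\frac32$.
\item $N\in\Op^2$. The Stein--Weiss inequality \cite{SW} states that $\||y|^{\gamma-2}Nf\|_{L^2}\le C\||y|^\gamma f\|_{L^2}$ for $\frac12<\gamma<\frac32$. We apply it with such a $\gamma$ in $[\alpha,\beta+2]$.
\item Multiplication by a function that is $O(|y|)$ is in $\Op^1$.
\item Multiplication by a bounded function that vanishes near $0$ is in $\Op^3$. So is an integral operator with a bounded kernel, since $\|f\|_{L^1}\le C\|f\|_\alpha$ and $\|f\|_\beta\le C\|f\|_{L^\infty}$.
\end{itemize}

Let $\epsilon$ be $\epsilon_0$ or $\epsilon^a$, and let $K$ be $-\epsilon_z\cR$ or $-\epsilon_z\cR^a$ accordingly. Put $q:=\epsilon/\epsilon_z-1$ and $k^2:=\kappa\epsilon_z$. Then $|q(y)|\le C|y|$, and $Kf$ is the radiating solution of
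\[
L(Kf)=-k^2f,\qquad L:=\curl\curl-k^2(1+q).
\]

\begin{lemma}\label{calculus}
We have $K\in\Op^0$, $K-\Gamma\in\Op^1$ and
\begin{equation}\label{Kexp}
K\equiv\Gamma-\Gamma q\Gamma+\Gamma q\Gamma q\Gamma-k^2(N-\Gamma N)\pmod{\Op^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $B(0,R)$, and let $\zeta\in C_c^\infty(\cB)$ equal $1$ on $B(0,2R)$. For $f\in L^2(\cB)^3$, set
\[
Af:=\zeta N(\chi f),\qquad Vf:=-\nabla\div Af-k^2Af .
\]
From $\curl\curl=-\Delta+\nabla\div$ we obtain
\[
LVf=-k^2\big(-\Delta Af+qVf-k^2Af\big).
\]
The field $Vf$ has compact support, so it is radiating. By uniqueness, $V=K(-\Delta A+qV-k^2A)$.

The support of $1-\zeta$ is at a positive distance from that of $\chi$. Hence $A$, $-\Delta A$ and $-\nabla\div A$ differ from $N\chi$, $\chi$ and $\Gamma\chi$ by operators with bounded kernels. Moreover $1-\chi\in\Op^3$ and $qN\in\Op^3$. Therefore
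\begin{equation}\label{param}
K=\Gamma-k^2N+Z_1-KH,\qquad H:=q\Gamma-k^2N+Z_2\in\Op^1,\qquad Z_1,Z_2\in\Op^3 .
\end{equation}

We know that $K$ is bounded for $\|\cdot\|_0$. For $0\le\alpha\le1$,
\[
\|KHf\|_\alpha\le C\|KHf\|_0\le C\|Hf\|_0\le C\|f\|_\alpha ,
\]
so \eqref{param} shows that $K$ is bounded for $\|\cdot\|_\alpha$. For $1<\alpha<\frac32$ we repeat this with $\|\cdot\|_{\alpha-1}$ in place of $\|\cdot\|_0$. Negative exponents follow by duality, since $K$ is symmetric. Thus $K\in\Op^0$.

Now \eqref{param} gives $K\equiv\Gamma$ modulo $\Op^1$. Inserting this in $KH$ gives $K\equiv\Gamma-\Gamma q\Gamma$ modulo $\Op^2$. Inserting both relations in $KH\equiv Kq\Gamma-k^2KN$ gives \eqref{Kexp}.
\end{proof}

For $\alpha\ge0$ we have $\|F_a\|_\alpha\le Ca^{3/2+\alpha}\|F\|$. With $\epsilon=\epsilon_0$, the lemma gives $\|(K-\Gamma)F_a\|_0\le C\|F_a\|_1$ and $\|KF_a\|_{1/2}\le C\|F_a\|_{1/2}$. This is \eqref{near}.

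Now take $\epsilon=\epsilon^a$, so that $\int_B\cT_aF\cdot F'=a^{-3}\int KF_a\cdot F'_a$. For $Z\in\Op^3$, $0<\delta<1$ and $\alpha=(3-\delta)/2$,
\[
a^{-3}\Big|\int ZF_a\cdot F_a'\Big|\le a^{-3}\|ZF_a\|_{-\alpha}\|F'_a\|_\alpha\le Ca^{3-\delta}\|F\|\,\|F'\| .
\]
In \eqref{Kexp} we may replace $q$ by $q\chi_\Omega$, since the difference is in $\Op^3$. As $\Gamma$ commutes with dilations, the first three terms then scale to $\chi_B(\Gamma-\Gamma q_a\Gamma+\Gamma q_a\Gamma q_a\Gamma)\chi_B$. For the last term, we use $|NF_a|\,|\Gamma F'_a|\le Ca^6|y|^{-4}\|F\|\|F'\|$ outside $\cB$, and get
\[
a^{-3}\int_\cB NF_a\cdot(F_a'-\Gamma F_a')=a^2\int_{\R^3}NF\cdot(F'-\Gamma F')+O(a^3\|F\|\|F'\|).
\]
Since $F'-\Gamma F'=\curl\curl NF'$, an integration by parts shows that the integral on the right is $\int_B\mathcal NF\cdot F'$. This proves \eqref{Texp}. \qed

\subsection{Local regularity and proof of Lemma \ref{reg}}
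(a) Put $Y:=W+\Gamma(f/\epsilon_0)$, $X:=W+f/\epsilon_0$ and $b:=\nabla\epsilon_0/\epsilon_0\in L^\infty$. The field $\kappa\epsilon_0X=\curl\curl W$ is divergence free. Hence $\div Y=\div X=-b\cdot X$, and
\[
\Delta Y=-\nabla(b\cdot X)-\kappa\epsilon_0X,\qquad X=Y+(I-\Gamma)(f/\epsilon_0).
\]
For $2\le p'\le p$, the interior Calder\'on--Zygmund estimate bounds $Y$ in $W^{1,p'}$ of a ball by the $L^{p'}$ norms of $Y$ and $f$ on a larger ball. We apply it with $p'=2$, $\min(p,6)$ and $p$, using the Sobolev embedding between the steps. This gives the first estimate.

If $f=0$, Morrey's embedding gives the H\"older bound for every $\theta<1$. If moreover $\epsilon_0$ is $C^{1,1}$, then $b\cdot X\in C^{0,1/2}$, and Schauder's estimate gives $W\in C^{1,1/2}$. See \cite{GT} for these estimates.

\smallskip

(b) We may assume $s\le\operatorname{diam}\Omega+1$, since $W_s$ is constant for larger $s$. For a constant vector $\xi$, the field of a uniformly polarized ball is
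\begin{equation}\label{ball}
\Gamma(\chi_{B(x,s)}\xi)(y)=\begin{cases}\xi/3,&|y-x|<s,\\[2pt] \dfrac{s^3}{3|y-x|^3}\big(\xi-3(\xi\cdot\hat n)\hat n\big),&|y-x|>s,\end{cases}\qquad \hat n:=\frac{y-x}{|y-x|}.
\end{equation}
Let $r$ be small and $g_1:=\chi_{B(0,2r)}\,g/\epsilon_0$. By (a), $g_1$ is bounded, and $g_2:=g_1-g_1(0)$ satisfies $|g_2(y)|\le C|y|^{1/2}$ in $\R^3$. In $B(0,r)$ we write
\[
W_s=Y_s-\Gamma(\psi_sg_1(0))-\Gamma(\psi_sg_2).
\]
By (a) with $p=4$, the map $s\mapsto Y_s$ is bounded and continuous with values in $C(\overline{B(0,r)})$. The second term is bounded by \eqref{ball}. For the third term, let $B\subset B(0,R_B)$. The part of $\psi_sg_2$ in $B(0,2aR_B)$ has $L^2$ norm $O(a^2)$. The remaining part creates a field bounded in $D$ by $C\int_{B(x,s)}|y|^{-5/2}dy\le C$. This proves $\|W_s\|_{L^2(D)}\le Ca^{3/2}$.

For $s\ne|x|$, the value $\Gamma(\psi_sg_2)(0)$ is the integral of $\psi_sg_2$ against the kernel of $\Gamma$. This integral converges absolutely and is continuous for all $s$. So the only jump of $W_s(0)$ comes from \eqref{ball}, and it equals $-(n\cdot g_1(0))\,n$. The definition of $w_s$ adds $\overline{u_0(0)}$. \qed

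\subsection{The field of a point dipole and proof of Lemma \ref{dipole}}
If $f\in L^2(\mathcal K)^3$, Lemma \ref{reg}(a) bounds the $C^{0,\theta}$ norm of $\cR f$ near $0$ by $C\|f\|_{L^2}$. So $v_\bd$ is well defined in $L^2_{loc}(\R^3\setminus\{0\})$. By symmetry,
\[
\Big|\int(\cR P-v_\bd)\cdot f\Big|=\Big|\int_DP\cdot\big(\cR f-(\cR f)(0)\big)\Big|\le Ca^{3+\theta}\|F\|\,\|f\|_{L^2},
\]
which is the estimate on $\mathcal K$. In particular, $v_\bd$ is the limit of $\cR(\bd\chi_D/|D|)$ as $a\to0$. By the Stratton--Chu formula \cite{CK} and interior estimates, a radiating solution outside $B(0,R)$ and its far field depend continuously on its restriction to the shell $R<|y|<3R$, measured in $L^2$. Hence $v_\bd$ is a radiating solution, and the far-field estimate holds.

Suppose that $v_\bd^\infty=0$. By Lemma \ref{ucp}, $v_\bd=0$, so $\bd\cdot(\cR f)(0)=0$ for all $f$ supported away from $0$. Take a unit vector $\hat n$, a vector $\xi$, and $f=\epsilon_0\chi_{B(2t\hat n,t)}\xi$. As $t\to0$ we have $\|f\|_{L^4}\to0$. Lemma \ref{reg}(a) and \eqref{ball} then give
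\[
(\cR f)(0)\to-\tfrac1{24}\big(\xi-3(\xi\cdot\hat n)\hat n\big).
\]
These limits fill $\mathbb C^3$, so $\bd=0$. \qed

\section{Proofs of Theorem \ref{shift}, Corollary \ref{cor} and Theorem \ref{inversion}}\label{sec4}

\subsection{Proof of Theorem \ref{shift}}
1) Let $G:=\cT_a-\nabla M=O(a)$, and let $\cX$ be as in Section \ref{sec21}. For $e\in\cE$, the vector $\cX^{-1}e$ lies in the range of $\Pi_a$, where $\cX$ coincides with $\Pi$. Hence $\cX^{-1}e=e+Ye$, with $Y:\cE\to\cE^\perp$ and $Y=O(a)$. We project the identity $\cT_a(I+Y)=(I+Y)\Lambda_a$ onto $\cE$ and $\cE^\perp$, and obtain on $\cE$
\[
\Lambda_a=\lambda I+\Pi G(I+Y),\qquad (\nabla M-\lambda)Y=-(I-\Pi)G+O(a^2).
\]
Thus $\Lambda_a=\lambda I+\Pi(G-GSG)\Pi+O(a^3)$. Together with \eqref{Texp}, this gives \eqref{second}.

\smallskip

2) By 1) and Proposition \ref{green},
\[
\int_B(\Lambda_a-\lambda)e_i\cdot e_j=-\int_{\R^3\setminus B}q_a\,\Gamma e_i\cdot\Gamma e_j+O(a^2).
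\]
For all $y\notin B$ we have $|q_a(y)-a\nabla\epsilon_0(z)\cdot y/\epsilon_z|\le Ca^2|y|^2$. Since $|y|\,\Gamma e_j\in L^2(\R^3)^3$, \eqref{first} follows.

\smallskip

3) Let $F:=\cX^{-1}e=e+O(a)$, so that $\cT_aF=\lambda_aF$. The field $v:=-\epsilon_z\cR^aF_a$ equals $\lambda_aF_a$ in $D$. Its equation can therefore be written as $v=\cR P$, with
\[
P:=-\big(\epsilon_z+\lambda_a(\epsilon_0-\epsilon_z)\big)F_a,\qquad \int P=-a^3\epsilon_z\Big(\int_Be+O(a)\Big).
\]
Since $\epsilon_0$ is real in $D$, we have $\Im\int P\cdot\bar v=a^3\epsilon_z\|F\|^2\,\Im\lambda_a$. Since $\Im\epsilon_0$ vanishes near $z$, \eqref{poynting} and Lemma \ref{dipole} show that the same quantity is $-a^6\epsilon_z^2\,\mathcal Q(\int_Be)+O(a^{6+\theta})$. This proves \eqref{width}. The form $\mathcal Q$ is positive definite by Lemma \ref{dipole}. \qed

\subsection{Proof of Corollary \ref{cor}}
We take $\theta=1$ if $\nu=2$, and $\theta\ge1-h$ if $\nu=1$. We have $1-\eta\lambda=f_\lambda/\epsilon_z$, and $\Lambda_a=\lambda I+O(a^\nu)$ by Theorems \ref{main} and \ref{shift}. Since $0<h<\nu$, it follows that $\rho'\sim1$, $\rho\sim a^{-h}$ and
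\[
\Pi U=\frac{\epsilon_z}{f_\lambda}\sum_j(m_j\cdot u_0(z))\,e_j+O(a^{\nu-2h}),\qquad (I-\Pi)U=O(1).
\]
These two parts are orthogonal, so \eqref{energy} gives \eqref{cor1}. Next, $\epsilon_p-\epsilon_z=(f_\lambda-\epsilon_z)/\lambda$, so
\[
\bd=-\frac{a^3\epsilon_z^2}{\lambda f_\lambda}\sum_j(m_j\cdot u_0(z))\,m_j+O(a^3+a^{3+\nu-2h}).
\]
The remaining terms of \eqref{pressure} are $O(a^{3+\theta-h}+a^{6-2h})$, which is $O(a^3+a^{3+\nu-2h})$. This gives \eqref{cor2}. \qed

\subsection{Proof of Theorem \ref{inversion}}
We apply Theorem \ref{main} with $\cE=\{0\}$. Since $\Im\epsilon_j>0$ and $\Im\epsilon_z\ge0$, the number $\epsilon_z(1-\eta t)=(1-t)\epsilon_z+t\epsilon_j$ does not vanish for $t\in[0,1]$. So $\rho$ is bounded. By \eqref{ball}, $U$ is the constant $3\epsilon_zu_0(z)/(\epsilon_j+2\epsilon_z)$. Then \eqref{pressure} reads
\begin{equation}\label{data}
a^{-3}(p^\star-p_0^\star)(x,s)=\Im\Big[\frac{\epsilon_j-\epsilon_z}{\epsilon_j+2\epsilon_z}\;\epsilon_z\,w_s\cdot u_0(z)\Big]+O(a^\theta).
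\end{equation}
Lemma \ref{reg}(b) gives the continuity of the limit and its jump \eqref{jump}. As $s_\pm\to|x-z|$, the number $c:=\epsilon_z(w_{s_+}-w_{s_-})\cdot u_0(z)$ tends to the inner bracket of \eqref{jump}. The real part of that bracket is $\Re(\epsilon_z)|u_0(z)|^2>0$. So $c\ne0$ when $s_\pm$ are close to $|x-z|$.

The point $-2\epsilon_z$ lies in the quadrant, so $t_*:=\phi^{-1}(-2\epsilon_z)$ satisfies $\Im t_*<0$. For any $c\ne0$, the function $t\mapsto c\,(\phi(t)-\epsilon_z)/(\phi(t)+2\epsilon_z)$ is a M\"obius map with pole $t_*$. It therefore equals $\alpha+\beta/(t-t_*)$ with $\beta\ne0$. On the real axis, its imaginary part is
\[
\frac{A(t)}{b(t)},\qquad b(t):=(t-t_*)(t-\overline{t_*}),
\]
where $A$ is a real polynomial of degree at most two. The residue of $A/b$ at $t_*$ is $\beta/(2i)\ne0$, so $A$ and $b$ are coprime. In particular $A$ has at most two zeros. Applied to the limiting value of $c$, this completes the proof of 1).

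By \eqref{data}, $J_j=A(t_j)/b(t_j)+O(a^\theta)$. For the exact data $A(t_j)/b(t_j)$, the coefficients of $A$ and $b$ solve \eqref{system}. We claim that the system is then non-singular. A solution of the homogeneous system is a pair of polynomials $A',b'$, of degrees at most two and one, such that $A'b-Ab'$ vanishes at the five points $t_j$. This polynomial has degree at most four, so it is zero. Then $b$ divides $b'$, which forces $b'=0$ and $A'=0$.

Consequently, for small $a$, \eqref{system} has a unique solution, within $O(a^\theta)$ of the exact one. The roots of $b$ are simple, so $t_a=t_*+O(a^\theta)$ and $\phi(t_a)=-2\epsilon_z+O(a^\theta)$. \qed

\section{Appendix: solvability of the background problem}\label{sec5}

The arguments of this section are classical, see \cite{CK,Ki}. We include them to show that no smallness of $\epsilon_0-\epsilon_\infty$ is needed.

\begin{lemma}\label{ucp}
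A radiating solution $v$ of $\curl\curl v-\kappa\epsilon_0v=0$ in $\R^3\setminus\{z\}$ with $v^\infty=0$ vanishes.
\end{lemma}

\begin{proof}
By Rellich's lemma, $v=0$ outside a ball. Consider a domain in which the coefficient $\epsilon$ of the equation is Lipschitz with positive real part. There $H:=\curl v$ satisfies $\div H=0$ and $\curl H=\kappa\epsilon v$. Hence $H\in H^1_{loc}$ and
\[
-\Delta H=\kappa\epsilon H+\epsilon^{-1}\nabla\epsilon\times\curl H .
\]
So $H\in H^2_{loc}$ and $|\Delta H|\le C(|H|+|\nabla H|)$ locally. A solution of this inequality that vanishes on an open set vanishes in the whole domain \cite{Ar}, and then so does $v$. To cross $\partial\Omega$, note that if $v$ vanishes on one side near a boundary point, then near that point it solves the equation with a Lipschitz extension of the coefficient from the other side.
\end{proof}

Let $\cB$ be a ball containing $\overline\Omega$, let $f\in L^2(\cB)^3$, and put $\xi:=\epsilon_0/\epsilon_\infty-1$. The radiating solution of $\curl\curl v-k_\infty^2v=k_\infty^2j$ is $v=(\mathcal C-\Gamma)j$, where $\mathcal C$ has a weakly singular kernel. The operator $\mathcal C$ is compact on $L^2(\cB)^3$ and depends continuously on $\omega$. The problem defining $\cR f$ is thus equivalent to
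\[
v+\Gamma(\xi v)-\mathcal C(\xi v)=(\mathcal C-\Gamma)f/\epsilon_\infty\qquad\text{in }L^2(\cB)^3 .
\]

The operator $I+\Gamma\xi$ is invertible. Indeed, $v+\Gamma(\xi v)=F$ means that $v=F-w$ in $\cB$, where $w$ is in the range of $\Gamma$ and $\Gamma((1+\xi)w)=\Gamma(\xi F)$. This equation is uniquely solvable by the Lax--Milgram theorem, because $\inf\Re(1+\xi)>0$. So the Fredholm alternative applies. If $f=0$, the computation leading to \eqref{poynting} gives $v^\infty=0$, and then $v=0$ by Lemma \ref{ucp}.

Hence $\cR$ exists, and it is bounded on $L^2(\cB)^3$ uniformly for $\omega$ in a compact set. It is symmetric by Green's formula and the radiation condition. The background field is $u_0=E^i+\cR((\epsilon_0-\epsilon_\infty)E^i)$. Finally, $\|\epsilon^a-\epsilon_0\|_{L^\infty}\le Ca$, so $\cR^a=(I-\cR(\epsilon^a-\epsilon_0))^{-1}\cR$ has the same properties for small $a$.

\end{document}
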